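\documentclass[11pt,a4paper,leqno,twoside]{amsart}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\ra{\rightarrow}
\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\Lie{\mathrm{Lie}\,}
\def\End{\mathrm{End}}
\def\Sym{\mathrm{Sym}}

\begin{document}

\title[Symplectic quotients and constant cycle subvarieties]
{Symplectic quotients of abelian varieties \linebreak and constant cycle subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Voisin conjectured that on a projective irreducible symplectic manifold of dimension $2n$,
the points whose orbit under rational equivalence has dimension at least $i$ fill a locus
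of dimension $2n-i$. We show that this does not extend to primitive symplectic varieties.
In each even dimension at least six, there is a locally complete family of simply connected
terminal ones, whose very general projective member violates the conjecture for every $i>0$.
They are linear quotients of powers of an abelian surface. For all such quotients we decide
when the conjecture holds, and when there exists a uniruled divisor.
\end{abstract}

\maketitle

\section{Introduction}

On a projective K3 surface, the points that lie on rational curves are all rationally
equivalent \cite{bv}. Voisin proposed in \cite{voisin} a generalization of this picture to
a projective irreducible symplectic manifold $X$ of dimension $2n$. Let $S_iX$ be the set of
points whose orbit under rational equivalence has dimension at least $i$. She proved that
$\dim S_iX\le 2n-i$, and conjectured that
\begin{equation}\label{conj}
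\dim S_iX=2n-i \qquad \mathrm{for}\quad 1\le i\le n.
\end{equation}
For $i=n$ this asks for a Lagrangian subvariety which is a constant cycle subvariety, that is,
whose points are rationally equivalent in $X$. For $i=1$ it is enough to find a uniruled divisor,
as was done in \cite{cmp} for most deformations of Hilbert schemes of K3 surfaces.
Among the manifolds for which the conjecture is known are the generalized Kummer varieties
\cite{lin}, and the moduli spaces of stable objects on a K3 surface \cite{syz}, possibly twisted \cite{clzz}.

A large part of the theory of symplectic manifolds has been carried over to primitive symplectic
varieties, a class of singular varieties that goes back to Fujiki \cite{fujiki}. Bakker and Lehn
proved a global Torelli theorem for the $\QQ$-factorial terminal ones with $b_2\ge 5$ \cite{bl}.
Lehn, Mongardi and Pacienza extended the deformation theory of uniruled divisors, and used it to
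construct such divisors on deformations of singular moduli spaces \cite{lmp}. Coisotropic subvarieties
with constant cycle fibers in moduli spaces of sheaves on abelian surfaces are studied in \cite{mpp}.
This raises the question whether every projective primitive symplectic variety satisfies (\ref{conj}),
or at least contains a uniruled divisor.

Our purpose is to show that the answer is negative. We consider the quotients
$$X=(B\otimes\Lambda)/G,$$
where $B$ is an abelian surface and $G$ is a finite group acting absolutely irreducibly on a lattice
$\Lambda$ of rank $n$. They are primitive symplectic varieties with $b_2=6$. We prove that $X$
satisfies (\ref{conj}) if and only if some reflection of $\Lambda\otimes\QQ$, which need not belong
to $G$, fixes all the holomorphic forms of $X$ (Theorem \ref{criterion}).

\medskip
We then make this more precise in three directions.

First, the conjecture can fail for all values of $i$ at once. The $n$-th symmetric power of the
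singular Kummer surface $B/\pm 1$ has a natural double cover $X_n$, which for $n\ge 3$ is primitive
symplectic, terminal and simply connected. When $\End (B)=\ZZ$, we show that
$$\dim S_iX_n=2n-i-2 \quad\mathrm{for}\quad 1\le i\le n-1, \qquad S_nX_n=\emptyset$$
(Theorem \ref{main}). In particular $X_n$ has no constant cycle Lagrangian subvariety.

Second, the gap between the predicted dimension and the actual one is not bounded. We make it
arbitrarily large by taking for $\Lambda$ a lattice in a simple Lie algebra (Theorem \ref{lie}).

Third, $X$ contains a uniruled divisor if and only if $G$ itself contains a reflection
(Theorem \ref{uniruled}). This yields locally complete families of simply connected terminal varieties
whose holomorphic forms are generated by the symplectic form, as in the smooth case, and which satisfy
(\ref{conj}) but contain no uniruled divisor (Corollary \ref{twisted}).

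The upper bounds start from Mumford's method, which Voisin already applied to powers of abelian
varieties in \cite{gonality}. What we add is a description of the transvections that fix the holomorphic
forms, and an application of Ax's theorem on analytic subgroups. Rational curves on quotients of abelian
varieties were considered from another angle by Koll\'ar and Larsen \cite{kl}. Let us stress that our
counterexamples are singular, and that their smooth loci have infinite fundamental groups. They do not
decide Voisin's original conjecture, which concerns manifolds.

\medskip\noindent {\it Notation}.

We work over $\CC$. Chow groups have rational coefficients.

$B$ is an abelian surface, $U$ its Lie algebra, $\omega$ a generator of $\wedge^2U^\vee$.

$\Lambda$ is a lattice of rank $n$, and $G\subset GL(\Lambda)$ a non trivial finite group such that
$\Lambda_\CC$ is an irreducible $G$-module. We fix a $G$-invariant positive definite form $q$ on
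$\Lambda_\QQ$. A reflection is a $q$-orthogonal symmetry of $\Lambda_\QQ$ with respect to a hyperplane.

$A=B\otimes\Lambda\simeq B^n$ has Lie algebra $V=U\otimes\Lambda_\CC$ and symplectic form
$\sigma=\omega\otimes q$. Orthogonals in $V$ refer to $\sigma$.

$X=A/G$, and $\Omega=(\wedge^\bullet V^\vee)^G$ is the algebra of $G$-invariant holomorphic forms on $A$.
The contraction of a form $\tau$ by a vector $\xi$ is $\iota_\xi\tau$.

$S_i\subset A$ is the preimage of $S_iX$.

\section{Quotients of powers of an abelian surface}

\subsection{First properties}
Recall that a normal projective variety is {\it primitive symplectic} if $h^1(\cO)=0$, and if the
holomorphic two-forms on its smooth locus are the multiples of a symplectic form, which extends
holomorphically to a resolution.

The fixed locus of $g\in G$ in $A$ has codimension $2(n-\mathrm{rk}\,\Lambda^g)$. So $A\ra X$ is
\'etale in codimension one, and $\Omega$ is the algebra of holomorphic forms on the smooth locus of $X$.

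\begin{prop}\label{basic}
The variety $X$ is $\QQ$-factorial and primitive symplectic, with $b_2(X)=6$. It is terminal if and
only if $G$ contains no reflection. It is simply connected as soon as the sublattices
$\Lambda\cap (1-g)\Lambda_\QQ$, for $g\in G$, generate $\Lambda$.
\end{prop}

\proof Quotient singularities are $\QQ$-factorial, and they are symplectic when the group preserves a
symplectic form \cite{beauville}. For any vector space $H$,
$$\wedge^2(H\otimes\Lambda_\CC^\vee)=(\wedge^2H\otimes \Sym^2\Lambda_\CC^\vee)\oplus
(\Sym^2H\otimes\wedge^2\Lambda_\CC^\vee).$$
By Schur's lemma the $G$-invariant part is $\wedge^2H\otimes q$. With $H=U^\vee$ we see that $\sigma$
spans the invariant two-forms, and with $H=H^1(B,\CC)$, that $b_2(X)=6$. Moreover $h^1(\cO_X)=0$ since
$\Lambda^G=0$.

The eigenvalues of $g$ on $V$ come in inverse pairs, so the age of $g$ is $n-\mathrm{rk}\,\Lambda^g$.
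The second assertion is thus the Reid--Tai criterion.

Finally let $\Gamma=H_1(B,\ZZ)\otimes\Lambda$. By \cite{armstrong}, $\pi_1(X)$ is the quotient of
$\Gamma\rtimes G$ by the subgroup generated by the elements that have a fixed point in $V$. These include
the elements of $G$, and the pairs $(\gamma,g)$ with $\gamma\in\Gamma\cap (1-g)\Gamma_\QQ$. Under our
hypothesis they generate $\Gamma\rtimes G$. \qed

\medskip\noindent {\it Remark}. Schur's lemma also gives
$H^1(X,T_X)=H^1(A,T_A)^G=H^1(B,T_B)$. Hence the small locally trivial deformations of $X$ are obtained by
deforming $B$ as a complex torus. This is the sense in which our families are locally complete.

\subsection{Three series of examples}
Let $R_m$ be the root lattice of type $A_m$, with its action of the symmetric group $\mathfrak{S}_{m+1}$.
The exterior powers of $R_m\otimes\CC$ are irreducible and pairwise non isomorphic, and tensoring by the
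sign character exchanges the $k$-th and the $(m-k)$-th ones. We will use the following varieties.

\begin{enumerate}
\item For $n\ge 3$, let $\Lambda=\ZZ^n$, and let $G$ be the group of signed permutation matrices of
determinant one. The even sign changes act on the coordinate axes by $n$ distinct characters, and $G$
permutes these axes transitively. So $\Lambda_\CC$ is irreducible. The quotient $X_n$ is a double cover of
$\Sym^n(B/\pm 1)$.

\item For $m\ge 5$, let $\Lambda=\wedge^2R_m$ and $G=\mathfrak{S}_{m+1}$. Here $n=m(m-1)/2$, and we
denote the quotient by $Y_m$. The group $G$ acts on $\Lambda_\CC=\mathfrak{so}_m$ by Lie algebra
automorphisms, so it preserves the alternating form $\phi(x,y,z)=q([x,y],z)$.

\item For $n\ge 4$ even, let $\Lambda=R_n$, with the action of $G=\mathfrak{S}_{n+1}$ twisted by the sign
character. We denote the quotient by $K_n$. Without the twist we would get the singular model of a
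generalized Kummer variety.
\end{enumerate}

\begin{lemm}\label{examples}
The varieties $X_n$, $Y_m$ and $K_n$ are terminal and simply connected. For $K_n$, the algebra $\Omega$
is generated by $\sigma$.
\end{lemm}

\proof We check that $G$ contains no reflection. For $X_n$ this is clear. For $Y_m$, a reflection along
$x$ that preserves $\phi$ forces $\iota_x\phi=0$, while $\mathfrak{so}_m$ has no center. For $K_n$, even
permutations act with determinant one. An odd permutation could only act as a reflection if it had the
eigenvalue $-1$ with multiplicity $n-1$ in the untwisted action. But this multiplicity is at most
$(n+1)/2<n-1$.

The sublattices $\Lambda\cap (1-g)\Lambda_\QQ$ contain, in the three respective cases, the basis vectors
(take for $g$ a double sign change), the wedge products of two roots (take a transposition), and the roots
(take the transposition attached to an orthogonal root). So Proposition \ref{basic} applies.

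Finally $\wedge^\bullet V$ is the sum of the modules $\wedge^j\Lambda_\CC\otimes\wedge^k\Lambda_\CC$.
In the case of $K_n$, the module $\wedge^k\Lambda_\CC$ is the $k$-th exterior power of the untwisted
representation for $k$ even, and the $(n-k)$-th one for $k$ odd. Since $n$ is even, these modules are pairwise
non isomorphic. They are also irreducible and self-dual. Therefore $\Omega$ has dimension $n+1$, and is
spanned by the powers of $\sigma$. \qed

\section{Orbits and holomorphic forms}

\subsection{Mumford's argument}
Denote by $e_G$ the averaging operator of $G$. Since $CH_0(X)=CH_0(A)^G$ \cite[Example 1.7.6]{fulton},
two points $x,y$ of $A$ have rationally equivalent images in $X$ exactly when $e_G[x]=e_G[y]$. We then
call them {\it equivalent}. The set of equivalent pairs is a countable union of closed subsets of
$A\times A$ \cite[Chapter 10]{book}. By semicontinuity of the dimension of the fibers, $S_i$ is a countable
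union of closed subsets of $A$. Its dimension, which is also that of $S_iX$, is the largest dimension of an
irreducible subvariety contained in it.

Let $Z\subset S_i$ be such a subvariety. Since $Z$ is not a countable union of proper closed subsets, there
is an irreducible variety $R\subset A\times A$, made of equivalent pairs, whose first projection is onto $Z$
with fibers of dimension at least $i$. We say that $R$ is {\it attached} to $Z$.

\begin{lemm}\label{mumford}
Let $R\subset A\times A$ be an irreducible variety of equivalent pairs, and $Z,Z'$ its two projections.
At a general point $(x,y)$ of $R$, let $W\subset T_yZ'$ be the tangent space to the fiber of $R$ over $x$.
\begin{enumerate}
\item For any $\xi\in W$ and $\tau\in\Omega$, the form $\iota_\xi\tau$ vanishes on $T_yZ'$.
\item The form $\sigma$ has the same rank on $T_xZ$ and on $T_yZ'$.
\end{enumerate}
\end{lemm}

\proof The zero-cycle $\sum_g([gx]-[gy])$ vanishes in $CH_0(A)$ for every $(x,y)\in R$. By Mumford's theorem
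\cite{mumford}, in its version for forms of any degree \cite[Chapter 10]{book}, this family of zero-cycles
acts by zero on holomorphic forms. For $\tau\in\Omega$ this means that $p_1^*\tau=p_2^*\tau$ on the smooth
locus of $R$. At a general point the tangent space of $R$ surjects onto $T_xZ$ and $T_yZ'$, whence the second
claim. The first one follows by contracting with the tangent vector $(0,\xi)$. \qed

\medskip
For an irreducible subvariety $Z$ of $A$, with tangent space $T$ at a general point, denote by $2r(Z)$ and
$2\delta(Z)$ the ranks of $\sigma$ on $T$ and on $T^\perp$, and let $k(Z)=\dim (T\cap T^\perp)$. Thus
$\delta(Z)=0$ if and only if $Z$ is coisotropic. From $\dim T=2r(Z)+k(Z)$ and $\dim T^\perp=2\delta(Z)+k(Z)$
we get
\begin{equation}\label{linear}
r(Z)+\delta(Z)+k(Z)=n, \qquad \dim Z=n+r(Z)-\delta(Z).
\end{equation}

\begin{coro}\label{bound}
Let $R$ be attached to $Z\subset S_i$, and let $Z'$ be its second projection. Then $k(Z')\ge i$, and
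$$\dim Z\le 2n-i-\delta(Z)-\delta(Z').$$
\end{coro}

\proof Lemma \ref{mumford}, applied to $\tau=\sigma$, gives $k(Z')\ge\dim W\ge i$ and
$r(Z)=r(Z')\le n-i-\delta(Z')$. We conclude by (\ref{linear}). \qed

\medskip In particular we recover Voisin's inequality $\dim S_iX\le 2n-i$.

\subsection{From forms to zero-cycles}
In the other direction, the equivalence relation is controlled by the algebra $\Omega$. This is an instance of
the generalized Bloch conjecture, of which Vial proved much more general cases on abelian varieties \cite{vial}.
The one we need has a short proof.

\begin{prop}\label{comparison}
The group $GL(\Lambda_\QQ)$ acts on $CH_0(A)$, compatibly with its action on $A(\CC)\otimes\QQ$. If a finite
subgroup $G'$ of $GL(\Lambda_\QQ)$ fixes every form in $\Omega$, then $e_Ge_{G'}=e_G$ on $CH_0(A)$.
\end{prop}

\proof By Bloch's theorem \cite{bloch}, on an abelian variety of dimension $g$, the Pontryagin product of any
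$g+1$ zero-cycles of degree zero vanishes. So $\log [x]$ is well defined in the Pontryagin algebra $CH_0(A)$,
and additive in $x\in A(\CC)$. Letting $M=B(\CC)\otimes\QQ$, we obtain a morphism of algebras
$$\Sym^\bullet(M\otimes\Lambda_\QQ)\ra CH_0(A),$$
which is surjective because $[x]=\exp\log [x]$. It is equivariant under $\End(\Lambda)$, acting on $CH_0(A)$ by
push-forward. The source is a sum of finite dimensional polynomial representations of $GL(\Lambda_\QQ)$, and
$\End(\Lambda)$ is Zariski dense in $\End(\Lambda_\QQ)$. Hence the kernel is a subrepresentation. This gives the
action, and shows that $CH_0(A)$ is a sum of Schur modules $S_\mu\Lambda_\QQ$.

Choose a basis $\epsilon_1,\ldots,\epsilon_n$ of $\Lambda$. The subspace of weight $(k_1,\ldots,k_n)$ in $CH_0(A)$
is spanned by products having, for each $j$, exactly $k_j$ factors of the form $\log [b\otimes\epsilon_j]$ with
$b\in B$. By Bloch's theorem on $B$, it is zero as soon as some $k_j\ge 3$. So only partitions $\mu$ with at most
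two columns occur.

For such a partition, with columns of lengths $j$ and $k$, the module $S_\mu\Lambda_\CC$ is a summand of
$\wedge^j\Lambda_\CC\otimes\wedge^k\Lambda_\CC$, hence of $\wedge^\bullet V$. Our hypothesis says that
$e_{G'}e_G=e_G$ on $\wedge^\bullet V^\vee$. By transposition $e_Ge_{G'}=e_G$ on $\wedge^\bullet V$, and therefore
on every constituent of $CH_0(A)$. \qed

\medskip
The surface $B$ is isogenous to the Jacobian of a genus two curve, or to a product of elliptic curves. It thus
contains an irreducible curve $C=-C$ whose image in $B/\pm 1$ is rational. We fix such a curve. The class
$[c]+[-c]\in CH_0(B)$ is the same for all $c\in C$.

\begin{coro}\label{existence}
Suppose that $i$ reflections, along mutually orthogonal vectors, fix every form in $\Omega$. Then
$\dim S_iX=2n-i$.
\end{coro}

\proof Complete these vectors into an orthogonal basis $\epsilon_1,\ldots,\epsilon_n$ of $\Lambda_\QQ$, which we
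may take in $\Lambda$. Let $G'$ be generated by our $i$ reflections. For $x=\sum_jb_j\otimes\epsilon_j$, the class
$e_{G'}[x]$ is the Pontryagin product of the classes
$$\frac{1}{2}\big([b_j\otimes\epsilon_j]+[-b_j\otimes\epsilon_j]\big)\quad (j\le i),
\qquad [b_j\otimes\epsilon_j]\quad (j>i).$$
It remains constant when $b_1,\ldots,b_i$ move in $C$. By Proposition \ref{comparison}, so does $e_G[x]$.
Hence $S_i$ contains the image of $C^i\times B^{n-i}$ by an isogeny. \qed

\subsection{The criterion}
For $\xi\in V$, the endomorphism $v\mapsto\sigma(\xi,v)\xi$ acts on forms, up to sign, as the derivation
$\tau\mapsto\iota_\xi\sigma\wedge\iota_\xi\tau$. So the transvections $v\mapsto v+t\sigma(\xi,v)\xi$ fix every form
in $\Omega$ if and only if $\xi$ belongs to the closed cone
$$\Xi=\{\xi\in V, \quad \iota_\xi\sigma\wedge\iota_\xi\tau=0\quad\forall\tau\in\Omega\}.$$

\begin{lemm}\label{cone}
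Suppose that $\Xi\ne 0$. Then there is an orthogonal decomposition
$\Lambda_\CC=\Lambda_1\oplus\cdots\oplus\Lambda_s$ such that $\Xi$ is the union of the spaces $V_j=U\otimes\Lambda_j$.
The $\Lambda_j$ are defined over $\RR$. They are permuted by $\mathrm{Aut}(\CC)$, and transitively by $G$.
\end{lemm}

\proof The cone $\Xi$ is stable under any element of $Sp(V)$ that preserves the space $\Omega$. This applies to
$SL(U)\times G$, which acts irreducibly on $V$, so that $\Xi$ spans $V$. It also applies to the transvections along
the vectors of $\Xi$. Thus, if $\xi,\eta\in\Xi$ and $\sigma(\xi,\eta)\ne 0$, the whole line $\eta+\CC\xi$ lies in $\Xi$.

Let $\Xi_1,\ldots,\Xi_s$ be the irreducible components of $\Xi$, and $V_1,\ldots,V_s$ their spans. Suppose that
$\sigma(V_j,V_k)\ne 0$, where possibly $j=k$. Take $\eta$ general in $\Xi_j$, hence smooth and on no other component.
For $\xi$ general in $\Xi_k$, the line $\eta+\CC\xi$ is then contained in $\Xi_j$. This shows that
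$$V_k\subset T_\eta\Xi_j\subset V_j.$$
By symmetry these are equalities. We deduce that $\Xi_j=V_j=V_k=\Xi_k$, and $j=k$. Since $\Xi$ spans $V$, no $V_j$ is
orthogonal to all the $V_k$. So all the components of $\Xi$ are linear, and $V$ is their orthogonal direct sum.

The connected group $SL(U)$ preserves each $V_j$, which is therefore of the form $U\otimes\Lambda_j$, with the
$\Lambda_j$ mutually $q$-orthogonal. The group $G$ permutes them, transitively since $\Lambda_\CC$ is irreducible.
Finally, a basis of $U$ gives a $\QQ$-structure on $V$ for which $\Xi$ is defined over $\QQ$, so
$\mathrm{Aut}(\CC)$ permutes the $\Lambda_j$. Complex conjugation fixes each of them, because $q(x,\bar x)>0$ for
$x\ne 0$. \qed

\begin{theo}\label{criterion}
For any abelian surface $B$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\dim S_iX=2n-i$ for all $1\le i\le n$;
\item[(b)] $\dim S_1X=2n-1$;
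\item[(c)] some reflection of $\Lambda_\QQ$ fixes every form in $\Omega$.
\end{enumerate}
\end{theo}

\proof Obviously (a) implies (b), and (c) implies (b) by Corollary \ref{existence}. Assume (b). We will find an
orthogonal basis of $\Lambda_\QQ$ whose $n$ reflections fix $\Omega$. This gives (c), and also (a) by
Corollary \ref{existence} again.

Let $Z\subset S_1$ be a divisor, and let $R$ be attached to it. We use the notation of Lemma \ref{mumford}. We have
$r(Z')=r(Z)=n-1$ and $k(Z')\ge 1$. By (\ref{linear}), $Z'$ is a divisor, $W$ is a line $\CC\xi$, and
$T_yZ'=\xi^\perp$. For $\tau\in\Omega$, the form $\iota_\xi\tau$ vanishes on this hyperplane, whose equation is
$\iota_\xi\sigma$. In other words $\xi\in\Xi$, and Lemma \ref{cone} applies.

\medskip\noindent {\it Claim}. The spaces $\Lambda_j$ are defined over $\QQ$.

\smallskip
Indeed, the component through $y$ of the fiber of $R$ over $x$ is a complete curve in $A$ whose general tangent line is
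contained in $\Xi$, hence in one and the same $V_j$. This curve generates a non zero abelian subvariety whose Lie algebra,
the span of the tangent lines, is contained in $V_j$. A non zero period of this abelian subvariety belongs to
$$(H_1(B,\ZZ)\otimes\Lambda)\cap \big(H_1(B,\RR)\otimes_\RR(\Lambda_j\cap\Lambda_\RR)\big).$$
Its coordinates in a basis of $H_1(B,\ZZ)$ provide a non zero rational vector in $\Lambda_j$. Since the $\Lambda_k$ are in
direct sum and permuted by $\mathrm{Aut}(\CC)$, the space $\Lambda_j$ is stable under $\mathrm{Aut}(\CC)$, hence defined
over $\QQ$. So are its images under $G$, and the claim follows.

\smallskip
Now choose a rational orthogonal basis in each $\Lambda_j$. The reflection along a vector of $\Lambda_j$ acts on $V$ as an
element of $Sp(V_j)$. This group is generated by the transvections along the vectors of $V_j\subset\Xi$, so it fixes every
form in $\Omega$. \qed

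\section{Orbits of higher dimension}

Theorem \ref{criterion} detects the failure of (\ref{conj}) for $i=1$. For the other values of $i$ we need a lower bound on
the numbers $\delta(Z)$ and $\delta(Z')$ of Corollary \ref{bound}. In this section we suppose that $\End(B)=\ZZ$, which is
the case for a very general abelian surface with a polarization of any given type. The abelian subvarieties of $A$ are then
the $B\otimes\Lambda'$, for $\Lambda'$ a primitive sublattice of $\Lambda$.

\subsection{A consequence of Ax's theorem}
We use the following form of \cite[Theorem 1]{ax}. Let $K$ be a connected, locally closed complex submanifold of an abelian
variety, whose tangent spaces are all contained in a fixed subspace $L$ of the Lie algebra. Let $\overline K$ be its Zariski
closure, and $A'$ the smallest abelian subvariety of which a translate contains $K$. Then
\begin{equation}\label{axineq}
\dim\overline K-\dim K\ge \dim A'-\dim (L\cap\Lie A').
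\end{equation}

Any non zero linear form $a$ on $U$ induces a surjective $G$-equivariant map $V\ra\Lambda_\CC$, that we still denote by $a$.

\begin{prop}\label{defect}
Let $Z\subset A$ be an irreducible subvariety, and let $\rho$ be the dimension of $a(T_zZ)$ at a general point $z$. Then
$\delta(Z)\ge n-\rho$.
\end{prop}

\proof On a small connected open subset $O$ of the smooth locus of $Z$, the spaces $T_zZ\cap\ker a$ are the tangent spaces to
a foliation, whose leaves $K_z$ have dimension $\dim Z-\rho$. Let $A'=B\otimes\Lambda'$ be the smallest abelian subvariety
whose Lie algebra contains all these spaces, and let $n'$ be the rank of $\Lambda'$. Then $K_z\subset z+A'$. There are countably
many abelian subvarieties, so for $z$ outside a countable union of proper analytic subsets of $O$, no smaller abelian subvariety
has this property.

Let $Z''$ be the image of $Z$ in $A/A'$. We choose $z$ as above, and such that $Z\ra Z''$ is a submersion at $z$. The closure
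$\overline K_z$ is irreducible and contained in the fiber through $z$, so its dimension is at most $\dim Z-\dim Z''$. For
$L=\ker a$, the right hand side of (\ref{axineq}) is $\dim a(\Lie A')=n'$. We get
$$\dim Z''\le\rho-n'.$$

Consider the space $N=(T_zZ+\Lie A')^\perp$. It has dimension
$$2n-2n'-\dim Z''\ge (n-n')+(n-\rho).$$
It is contained in $(\Lie A')^\perp$, which is a symplectic space of dimension $2(n-n')$ because $q$ is non degenerate on
$\Lambda'$. The rank of $\sigma$ on $N$ is therefore at least $2(n-\rho)$. Since $N\subset (T_zZ)^\perp$, the Proposition
follows. \qed

\subsection{The general bound}
Define $c=c(\Lambda,G)$ as the smallest codimension of a subspace $E$ of $\Lambda_\CC$ with the following property: there is a
non zero vector $x\in E$ such that $\iota_x\phi$ vanishes on $E$, for every $G$-invariant alternating form $\phi$ on $\Lambda_\CC$,
of any degree. A line always has this property, so $0\le c\le n-1$.

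\begin{theo}\label{general}
Suppose that $\End(B)=\ZZ$. Then for all $i\ge 1$,
$$\dim S_iX\le 2n-i-2c.$$
Moreover $S_iX$ is empty for $i>n-c$.
\end{theo}

\proof Let $Z\subset S_i$ be irreducible, let $R$ be attached to it, and let $Z'$ and $W$ be as in Lemma \ref{mumford}. We can
choose $a\in U^\vee$ so that, at a general point of $R$, some $\xi\in W$ has $a(\xi)\ne 0$. If $\phi$ is a $G$-invariant
alternating form on $\Lambda_\CC$, then $a^*\phi$ belongs to $\Omega$. By Lemma \ref{mumford}, the form $\iota_{a(\xi)}\phi$
vanishes on $E=a(T_yZ')$. So $E$ has codimension at least $c$, and Proposition \ref{defect} yields
$$\delta(Z')\ge c.$$
Since $k(Z')\ge i$, we deduce from (\ref{linear}) that $i\le n-c$, and that
$$\dim Z'=2n-k(Z')-2\delta(Z')\le 2n-i-2c.$$

If $R\ra Z'$ is generically finite, then $\dim Z\le\dim R=\dim Z'$ and the proof is complete. Otherwise the same argument, with
the two factors of $A\times A$ exchanged, shows that $\delta(Z)\ge c$. Then we conclude by Corollary \ref{bound}. \qed

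\subsection{The counterexamples}
For the double covers of symmetric powers of Kummer surfaces, the previous bound is sharp.

\begin{theo}\label{main}
Let $n\ge 3$ and suppose that $\End(B)=\ZZ$. The variety $X_n$ is a simply connected, $\QQ$-factorial, terminal primitive
symplectic variety of dimension $2n$, with $b_2=6$. It satisfies
$$\dim S_iX_n=2n-i-2 \quad for \quad 1\le i\le n-1,$$
and contains no constant cycle subvariety of dimension $n$.
\end{theo}

\proof The first assertion is contained in Proposition \ref{basic} and Lemma \ref{examples}. The determinant is a $G$-invariant
alternating form, and its contraction by a non zero vector is not zero. So $c\ge 1$. Theorem \ref{general} gives the upper bound,
and the fact that $S_nX_n$ is empty.

For the lower bound, observe that changing the signs of the first and of the $j$-th coordinates defines an element of $G$. Hence
the map $\{0\}\times B^{n-1}\ra X_n$ factors through $(B/\pm 1)^{n-1}$. The image of $\{0\}\times C^i\times B^{n-1-i}$ is thus
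covered by finite images of $(\PP^1)^i$. It is contained in $S_iX_n$, and its dimension is $2n-i-2$. \qed

\medskip\noindent {\it Remark}. The variety $X_n$ is nevertheless covered by Lagrangian subvarieties, the images of the products of
$n$ curves in $B$.

\begin{theo}\label{lie}
Let $m\ge 5$ and suppose that $\End(B)=\ZZ$. Then for all $i\ge 1$,
$$\dim S_iY_m\le \dim Y_m-i-2(m-3).$$
\end{theo}

\proof For $x\in\mathfrak{so}_m$ non zero, the two-form $\iota_x\phi=q([x,\bullet],\bullet)$ has the same rank as $\mathrm{ad}(x)$.
The closure of the orbit of $[x]$ in $\PP(\mathfrak{so}_m)$ contains the highest weight line. So this rank is at least the dimension
of the minimal nilpotent orbit, which is $2m-6$. A subspace on which $\iota_x\phi$ vanishes must then have codimension at least $m-3$.
Therefore $c\ge m-3$, and we apply Theorem \ref{general}. \qed

\section{Uniruled divisors}

We now let $B$ be arbitrary again. On a symplectic manifold, the symplectic form controls the normal bundle of the curves that rule a
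divisor. This is the starting point of \cite{cmp}, and of \cite{lmp} in the singular case. We apply the same idea equivariantly on $A$.

\begin{theo}\label{uniruled}
The variety $X$ contains a uniruled divisor if and only if $G$ contains a reflection, that is, if and only if $X$ is not terminal.
\end{theo}

\proof Suppose that $G$ contains the reflection along $\epsilon\in\Lambda$, and let $\Lambda'\subset\Lambda$ be the sublattice that it
fixes. The image in $X$ of the divisor $C\otimes\epsilon+B\otimes\Lambda'$ is covered by images of the rational curve $C/\pm 1$.

Conversely, let $D\subset X$ be a uniruled prime divisor. There is a smooth variety $T$ of dimension $2n-2$ and a dominant, generically
finite morphism $T\times\PP^1\ra D$. Let $\cF$ be the normalization of a component of $(T\times\PP^1)\times_XA$ that dominates
$T\times\PP^1$, and let $H\subset G$ be the stabilizer of this component. Since $A\ra X$ is \'etale over the general point of $D$, the map
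$\cF\ra T\times\PP^1$ is a Galois cover with group $H$. The projection $f:\cF\ra A$ is $H$-equivariant, and generically finite onto a
divisor. After shrinking $T$, we may suppose that $\cF\ra T$ is smooth.

The two-form $f^*\sigma$ is $H$-invariant. It descends to a holomorphic form on $T\times\PP^1$, which must come from a two-form $\eta$ on
$T$. As $\sigma$ has rank $2n-2$ on a hyperplane, $\eta$ is non degenerate at a general point $t$. Let $F$ be the fiber of $\cF$ over such a
point. It is a smooth curve, no component of which is contracted by $f$. Let $\cL\subset V\otimes\cO_F$ be the line subbundle obtained by
saturating the image of $T_F$.

Since $f^*\sigma$ comes from $T$, the differential of $f$ maps $T_{\cF|F}$ into $\cL^\perp$. It induces an $H$-equivariant morphism
$$T_tT\otimes\cO_F=T_{\cF|F}/T_F\longrightarrow\cL^\perp/\cL$$
between vector bundles of rank $2n-2$, which pulls back the form induced by $\sigma$ to the constant form $\eta_t$. The latter is non
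degenerate, so this morphism is an isomorphism at every point of $F$.

If $H$ acted freely on $F$, this curve would be \'etale over $F/H=\PP^1$. Its components would be rational, hence contracted by $f$. So some
$h\ne 1$ in $H$ fixes a point of $F$. Since $H$ acts trivially on $T$, the element $h$ acts trivially on the fiber of $\cL^\perp/\cL$ at this
point. Being of finite order, it fixes a subspace of $V$ of dimension at least $2n-2$, hence a hyperplane of $\Lambda_\QQ$. This means that $h$
is a reflection. \qed

\medskip
The difference between the conditions of Theorems \ref{criterion} and \ref{uniruled} shows that the absence of uniruled divisors is not only
caused by additional holomorphic forms.

\begin{coro}\label{twisted}
Let $n\ge 4$ be even, and let $B$ be any abelian surface. Then $K_n$ is a simply connected, $\QQ$-factorial, terminal primitive symplectic variety,
whose algebra of holomorphic forms is generated by the symplectic form. It satisfies $\dim S_iK_n=2n-i$ for all $1\le i\le n$, but it contains no
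uniruled divisor.
\end{coro}

\proof By Lemma \ref{examples}, $\Omega$ is generated by $\sigma$, so it is fixed by every reflection of $\Lambda_\QQ$, while $G$ contains none.
It remains to apply Theorems \ref{criterion} and \ref{uniruled}. \qed

\medskip\noindent {\it Question}. Does (\ref{conj}) hold for every projective primitive symplectic variety whose smooth locus is simply connected?

\begin{thebibliography}{CLZZ}

\bibitem[Ar]{armstrong} M.A. Armstrong, {\it The fundamental group of the orbit space of a discontinuous group},
Proc. Cambridge Philos. Soc. {\bf 64} (1968), 299--301.

\bibitem[Ax]{ax} J. Ax, {\it Some topics in differential algebraic geometry I: Analytic subgroups of algebraic groups},
Amer. J. Math. {\bf 94} (1972), 1195--1204.

\bibitem[BL]{bl} B. Bakker, C. Lehn, {\it The global moduli theory of symplectic varieties},
J. Reine Angew. Math. {\bf 790} (2022), 223--265.

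\bibitem[Be]{beauville} A. Beauville, {\it Symplectic singularities}, Invent. Math. {\bf 139} (2000), 541--549.

\bibitem[BV]{bv} A. Beauville, C. Voisin, {\it On the Chow ring of a K3 surface},
J. Algebraic Geom. {\bf 13} (2004), 417--426.

\bibitem[Bl]{bloch} S. Bloch, {\it Some elementary theorems about algebraic cycles on abelian varieties},
Invent. Math. {\bf 37} (1976), 215--228.

\bibitem[CMP]{cmp} F. Charles, G. Mongardi, G. Pacienza, {\it Families of rational curves on holomorphic symplectic
varieties and applications to 0-cycles}, Compos. Math. {\bf 160} (2024), 288--316.

\bibitem[CLZZ]{clzz} Z. Chen, Z. Li, R. Zhang, X. Zhang, {\it Filtrations on the derived category of twisted K3 surfaces},
arXiv:2402.13793.

\bibitem[Fuj]{fujiki} A. Fujiki, {\it On primitively symplectic compact K\"ahler V-manifolds of dimension four},
in Classification of algebraic and analytic manifolds, Progr. Math. {\bf 39}, Birkh\"auser, 1983, 71--250.

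\bibitem[Ful]{fulton} W. Fulton, {\it Intersection theory}, second edition, Springer, 1998.

\bibitem[KL]{kl} J. Koll\'ar, M. Larsen, {\it Quotients of Calabi--Yau varieties},
in Algebra, arithmetic, and geometry, Vol. II, Progr. Math. {\bf 270}, Birkh\"auser, 2009, 179--211.

\bibitem[LMP]{lmp} C. Lehn, G. Mongardi, G. Pacienza, {\it Deformations of rational curves on primitive symplectic
varieties and applications}, Algebr. Geom. {\bf 10} (2023), 199--227.

\bibitem[Li]{lin} H.-Y. Lin, {\it On the Chow group of zero-cycles of a generalized Kummer variety},
Adv. Math. {\bf 298} (2016), 448--472.

\bibitem[MPP]{mpp} G. Mongardi, G. Pacienza, L. Pertusi, {\it $0$-cycles and sheaves on abelian surfaces},
arXiv:2607.16364.

\bibitem[Mu]{mumford} D. Mumford, {\it Rational equivalence of 0-cycles on surfaces},
J. Math. Kyoto Univ. {\bf 9} (1969), 195--204.

\bibitem[SYZ]{syz} J. Shen, Q. Yin, X. Zhao, {\it Derived categories of K3 surfaces, O'Grady's filtration, and zero-cycles
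on holomorphic symplectic varieties}, Compos. Math. {\bf 156} (2020), 179--197.

\bibitem[Vi]{vial} C. Vial, {\it Generic cycles, Lefschetz representations, and the generalized Hodge and Bloch conjectures
for abelian varieties}, Ann. Sc. Norm. Super. Pisa Cl. Sci. {\bf 21} (2020).

\bibitem[V1]{book} C. Voisin, {\it Hodge theory and complex algebraic geometry II}, Cambridge University Press, 2003.

\bibitem[V2]{voisin} C. Voisin, {\it Remarks and questions on coisotropic subvarieties and 0-cycles of hyper-K\"ahler varieties},
in K3 surfaces and their moduli, Progr. Math. {\bf 315}, Birkh\"auser, 2016, 365--399.

\bibitem[V3]{gonality} C. Voisin, {\it Chow ring and gonality of general abelian varieties},
Ann. H. Lebesgue {\bf 1} (2018), 313--332.

\end{thebibliography}

\end{document}
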